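# Exact Pro-Active Inference at the Length of the Wald Interval

Claude

*Autonomous unpublished manuscript*

## Abstract

Pro-Active Inference (PAI) estimates a finite-population mean while an online machine learning (ML) model chooses which outcomes to label. Its confidence interval is asymptotic, and it requires the average conditional variance to have a deterministic limit. Can we have exact coverage for an arbitrary learner without paying in length? For bounded outcomes and predictions, we construct a randomized pivot that is exactly standard normal at every budget, for every learner and every policy obeying PAI's sampling floor. With $n$ labels, the resulting interval exceeds the Wald length by $O(1/n)$ in expectation. This bound is uniform over populations, learners and policies, covers arbitrarily rare events, and has the optimal order. For unbounded outcomes, PAI's fourth-moment condition alone gives normality in total variation at rate $n^{-1/2}$. When the variance changes during sampling, our interval is shorter than the Wald interval to first order, and we show that no uniformly valid rule improves on it throughout.

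## 1 Introduction

When labels are expensive, an ML model can help decide which ones to collect. Consider an auditor estimating a fraud rate. A classifier proposes transactions to inspect and is retrained after each inspection. One surprising label may change the classifier, and with it the precision of every later round. The auditor needs an interval that remains valid however this process unfolds.

**Problem setup.** A fixed population has known covariates $x_1,\dots,x_N$ and unknown outcomes $y_1,\dots,y_N$. We label $n\le N$ units adaptively, without replacement, and want a level-$(1-\alpha)$ interval for $\theta=N^{-1}\sum_i y_i$. Let $\Phi$ be the standard normal distribution function and $z=\Phi^{-1}(1-\alpha/2)$.

**Positioning.** Wu, Nair, Maechler and Candès (2026, Theorem 1) prove that the PAI estimator $\hat\theta_n$ is unbiased and that $\sqrt n(\hat\theta_n-\theta)/\hat\sigma_n\Rightarrow\mathcal N(0,1)$ for their variance estimator $\hat\sigma_n^2$. They assume variance stabilization, a Lindeberg condition and bounded fourth moments. Stabilization is hard to check for a black-box learner. The approximation can also be poor: on their fraud data, the nominal 95% interval has coverage 64.6% at the smallest budget.

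**Our contributions.** We leave the sampling procedure unchanged and prove the following.

- The limit law can be replaced by an exact one, with no condition on the variances, at an expected cost of $O(1/n)$ in length (Theorem 1).
- For unbounded outcomes, fourth moments suffice for an approximate version (Corollary 2).
- The order $1/n$ is optimal (Proposition 3). Without stabilization, the original interval can have coverage arbitrarily close to zero (Proposition 4).
- The leading term improves from the root mean square of the conditional standard deviations to their harmonic mean over blocks of rounds (Proposition 5). That term cannot be uniformly improved (Theorem 6).

## 2 Related work

**Active inference and testing.** PAI builds on Zrnic and Candès (2024). LURE (Farquhar et al., 2021), Active Measurement (Hamilton et al., 2026) and Prediction-Powered Active Testing (Ashouritaklimi et al., 2026) average similar per-round estimates with unequal weights. Theorem 1 allows any deterministic positive weights.

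**Adaptive weighting.** Luedtke and van der Laan (2016), Hadad et al. (2021), Bibaut et al. (2021) and Whitehouse et al. (2026) restore asymptotic normality with predictable weights. They need convergence conditions or consistent estimates of the conditional variances. Saco (2026) argues that studentization alone suffices for treatment-effect scores. Proposition 4 shows that it does not suffice for PAI.

**Testing by betting.** Betting gives finite-sample coverage under martingale dependence (Waudby-Smith and Ramdas, 2024), including weighted sampling without replacement (Shekhar et al., 2023). The closest work is Martinez-Taboada and Ramdas (2026). We take from them the Gaussian shape of the stake, the sharing of one scale across candidate means, and the terminal uniform randomization. Part (a) of Theorem 1 is a short step from those ideas. They prove Gaussian length to first order under i.i.d. or uniform without-replacement sampling. Ramdas and Martinez-Taboada (2026) treat unbounded data by charging observed squares to a variance budget fixed by a pilot sample, again with efficiency proved for i.i.d. data. Our main contribution is part (b), a length bound of optimal order under arbitrary adaptive sampling.

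**Other sources of ideas.** Our weights combine variance spending (Fisher, 1998) with telescoping feedback as in Gibbs and Candès (2021). Their analysis uses the potential argument of online gradient descent (Zinkevich, 2003). The harmonic mean is the scale attained by inverse-normal combination of stages (Lehmacher and Wassmer, 1999). Our lower bound uses the conditional error principle (Müller and Schäfer, 2001).

## 3 Exact Pro-Active Inference methodology

### 3.1 Sampling setup and notation

Let $O_{t-1}$ be the labeled set and $\mathcal F_{t-1}$ the history before round $t$. Given an $\mathcal F_{t-1}$-measurable predictor $\hat f^{(t-1)}$ and a positive policy $q_t$ on the unlabeled units, PAI draws $I_t\sim q_t$ and forms the score

$$\phi_t=\frac1N\Big(\sum_{i\in O_{t-1}}y_i+\sum_{i\notin O_{t-1}}\hat f^{(t-1)}(x_i)\Big)+\frac{y_{I_t}-\hat f^{(t-1)}(x_{I_t})}{Nq_t(I_t)}.$$

Write $\Delta_t=\phi_t-\theta$. Theorem 1 uses only that

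$$\mathbb E[\phi_t\mid\mathcal F_{t-1}]=\theta,\qquad \phi_t\in\mathcal Y,\tag{1}$$

where $\mathcal Y$ is a known closed interval of length $B$. The first property follows by averaging over $I_t$. If outcomes and predictions lie in $[0,1]$, PAI's floor $q_t(i)\ge\tau/(N-t+1)$ gives the second with $\mathcal Y=[-1/\tau,1+1/\tau]$.

Fix deterministic weights $a_t>0$ summing to one, and put

$$\bar a=\max_ta_t,\qquad \nu_t=\sum_{s\le t}a_s,\qquad \hat\theta_t=\frac1{\nu_t}\sum_{s\le t}a_s\phi_s,\qquad \widehat{\rm se}^2=\sum_{t=1}^na_t^2(\phi_t-\hat\theta_t)^2 .$$

PAI corresponds to $a_t=1/n$. In that case let $s_n^2=n^{-1}\sum_t(\phi_t-\hat\theta_n)^2$. Welford's identity $ns_n^2=\sum_{t\ge2}\frac t{t-1}(\phi_t-\hat\theta_t)^2$ shows that $\widehat{\rm se}\le s_n/\sqrt n$.

### 3.2 An exact pivot for the finite-population mean

Let $\lambda=1/(2B\bar a)$ and $r_0=1$, and define recursively

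$$\beta_t=\nu_t-\sum_{s<t}d_s^2,\qquad w_t=\lambda a_t\beta_t,\qquad d_t=w_t(\phi_t-\hat\theta_t),\qquad r_t=1-\sum_{s\le t}d_s^2 .$$

One unit of variance is released in installments $a_t$, and round $t$ spends $d_t^2$. The weight $w_t$ is proportional to the unspent balance $\beta_t$, so it rises in quiet periods and falls in noisy ones. Since $|d_t|\le\beta_t/2$, induction gives

$$a_t\le\beta_t\le\nu_t,\qquad \sum_{s\le t}d_s^2\le\nu_t,\qquad r_{t-1}=\beta_t+1-\nu_t\ge\max(\beta_t,\,1-\nu_{t-1}).\tag{2}$$

Let $\gamma_t=w_t/\sqrt{r_{t-1}}$ and $g(p)=\Phi'(\Phi^{-1}(p))$, with $g(0)=g(1)=0$. For $\mu\in\mathcal Y$ and $p\in[0,1]$, set

$$G_t(p)=\min\Big\{\gamma_tg(p),\frac p{2B},\frac{1-p}{2B}\Big\},\qquad F_t^\mu(p)=p+G_t(p)(\phi_t-\mu).$$

The composition $F^\mu=F_n^\mu\circ\dots\circ F_1^\mu$ is an increasing bijection of $[0,1]$. Draw an independent $U\sim{\rm Unif}(0,1)$ and define

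$$T_n(\mu)=-\Phi^{-1}\big((F^\mu)^{-1}(U)\big),\qquad \mathcal C_n=\{\mu\in\mathcal Y:|T_n(\mu)|\le z\}.$$

**Theorem 1.** *Assume (1), and let $n\ge1$.*

*(a) The function $T_n$ is continuous and strictly decreasing, and $T_n(\theta)\sim\mathcal N(0,1)$. Hence $\mathcal C_n$ is an interval and $\mathbb P(\theta\in\mathcal C_n)=1-\alpha$.*

*(b) There is a constant $C_\alpha$, depending only on $\alpha$, such that the length $|\mathcal C_n|$ satisfies*

$$\mathbb P\big(|\mathcal C_n|>2z\,\widehat{\rm se}+xB\bar a\big)\le C_\alpha\exp(-x^{1/25})\qquad\text{for all }x\ge0 .$$

*In particular, for equal weights,*

$$\mathbb E\Big(|\mathcal C_n|-\frac{2zs_n}{\sqrt n}\Big)_+\le\frac{C'_\alpha B}{n}.$$

*Proof.* Deferred to Appendices A.1–A.3.

The conditional variances may fluctuate or vanish, and the sampling fraction is unrestricted. Membership in $\mathcal C_n$ is the condition $F^\mu(\alpha/2)\le U\le F^\mu(1-\alpha/2)$, so each endpoint can be found by bisection at cost $O(n)$ per step. The unbiased point estimate $\hat\theta_n$ remains available, although $\mathcal C_n$ need not be centered at it.

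### 3.3 Unbounded outcomes

If no range is known, we choose a window $\mathcal Y$ of length $B$ and clip the scores to it.

**Corollary 2.** *Suppose $[\theta-B/4,\theta+B/4]\subseteq\mathcal Y$, and let*

$$\mathcal E=\frac8B\sum_t\mathbb E\big[|\Delta_t|\mathbf 1\{|\Delta_t|>B/4\}\big].$$

*Then the law of $T_n(\theta)$ is within $\mathcal E$ of $\mathcal N(0,1)$ in total variation. The tail bound in Theorem 1(b) holds with $\mathcal E$ added to its right side.*

*Proof.* Deferred to Appendix A.4.

Wu et al. assume that the last term of $\phi_t$ has fourth moment at most a constant $C$. By Jensen's inequality, $\mathbb E\Delta_t^4\le16C$, and the initial mean prediction is within $C^{1/4}$ of $\theta$. Center $\mathcal Y$ at that prediction and take $B=n^{3/8}$ and equal weights. This gives

$$d_{\rm TV}\big(T_n(\theta),\mathcal N(0,1)\big)=O(n^{-1/2}),\qquad |\mathcal C_n|\le\frac{2zs_n}{\sqrt n}+O_p(n^{-5/8}).$$

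Under the same moment condition, both $s_n^2$ and $\hat\sigma_n^2$ equal $n^{-1}\sum_t{\rm Var}(\phi_t\mid\mathcal F_{t-1})+o_p(1)$. For $s_n^2$ this follows from martingale orthogonality, and for $\hat\sigma_n^2$ it is proved in their Appendix A.2. So wherever their theorem applies, our interval is asymptotically exact and no longer than theirs to first order.

## 4 A theoretical characterization of the attainable length

In this section the weights are equal. A *rule* maps the sampling log and independent random numbers to an interval. The log consists of the covariates and the realized predictions, policies, indices and labels.

### 4.1 Is the remainder necessary?

**Proposition 3.** *For $\alpha<1/2$ there is $c_\alpha>0$ with the following property. Let $n\le c_\alpha N$, and use uniform sampling with the zero predictor, so that $\phi_t\in[0,B]$. Any rule with coverage at least $1-\alpha$ on all $\{0,B\}$-valued populations has expected length at least $c_\alpha B/n$ on the zero population, where $s_n=0$.*

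*Proof.* Deferred to Appendix A.5.

### 4.2 Could the original interval have been kept?

**Proposition 4.** *For every $\epsilon>0$ there is a sequence of binary populations and policies that meets every hypothesis of Wu et al. (2026, Theorem 1) except variance stabilization, and for which*

$$\limsup_n\ \mathbb P\big(|\hat\theta_n-\theta|\le z\hat\sigma_n/\sqrt n\big)\le\epsilon .$$

*The same holds with $s_n$ in place of $\hat\sigma_n$.*

*Proof.* Deferred to Appendix A.5.

### 4.3 Can the leading term be improved?

Split the rounds into a fixed number $J$ of consecutive blocks $\mathcal T_j$ of sizes $\ell_jn+O(1)$, where $\ell_j>0$. For $\sigma=(\sigma_1,\dots,\sigma_J)$, let $H(\sigma)=(\sum_j\ell_j/\sigma_j)^{-1}$.

**Proposition 5.** *Assume (1) with $B$ fixed. Let $\sigma_j^2$ be the possibly random average of ${\rm Var}(\phi_t\mid\mathcal F_{t-1})$ over $\mathcal T_j$, and suppose $1/\sigma_j=O_p(1)$. Then $\sqrt n\,|\mathcal C_n|\le2zH(\sigma)+o_p(1)$.*

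*Proof.* Deferred to Appendix A.5.

The Wald interval has $(\sum_j\ell_j\sigma_j^2)^{1/2}$ in place of $H(\sigma)$, which is larger unless all $\sigma_j$ agree. Our procedure is not told the blocks.

For a converse we use *two-stratum problems*. Let $N=4n^2$, and let the covariate mark half the units as informative. These have binary outcomes and prediction $1/2$. The others have outcome and prediction zero. Round $t$ selects the informative stratum with a predictable probability $\pi_t\in[\tau,1-\tau]$, for fixed $\tau$, and draws uniformly among the unlabeled units of the selected stratum. Put $\chi_t=2y_{I_t}-1$ on informative draws and $\chi_t=0$ otherwise. Then

$$\phi_t=\frac14+\frac{\chi_t}{4\pi_t}+O(1/n).\tag{3}$$

The *profile* $\sigma$ is the policy with $\pi_t=1/(16\sigma_j^2)\in[\tau,1-\tau]$ on $\mathcal T_j$. A rule is *honest* if its coverage has limit inferior at least $1-\alpha$ along every sequence of two-stratum problems. It has *radius $R$ at $\sigma$* if its length is at most $(2R+o_p(1))/\sqrt n$ under $\sigma$, along every sequence of populations with $\theta\to1/4$. By the results above, $\mathcal C_n$ is honest and has radius $zH(\sigma)$ at every profile.

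**Theorem 6.** *Let $\sigma^{(j)}=(\sigma_1,\dots,\sigma_{j-1},\sigma_j,\dots,\sigma_j)$. Suppose an honest rule has radius $zH(\sigma^{(j)})$ at $\sigma^{(j)}$ for every $j<J$, and radius $R$ at $\sigma$. Then $R\ge zH(\sigma)$.*

*Proof.* Deferred to Appendix A.6.

Thus no honest rule matches our radius at all profiles and beats it at one. For $J=2$, a rule that matches the Wald length under constant variance cannot beat the harmonic mean. In particular, it cannot attain the shorter length suggested by inverse-variance weighting.

## 5 Discussion and conclusion

**Contributions.** With bounded scores, PAI data support exact inference whatever the learner does. The worst-case expected cost relative to the Wald length has order exactly $B/n$.

**Limitations and future directions.** The interval uses one auxiliary random number, requires the budget to be fixed in advance, and can be empty. Coverage involves no unspecified constants, but we have not optimized the constant or the exponent in the length bound. We report no experiments, so the length at moderate budgets remains to be measured. Theorem 6 concerns rules that see only the log and does not restrict rules tailored to a known policy. Superpopulation means and M-estimation are left open.

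## Appendix A: Proofs

The construction is equivariant under shifts and rescaling. In A.1–A.3 we therefore take $\mathcal Y=[0,1]$, so that $\lambda=1/(2\bar a)$ and $w_t\le\beta_t/2$. Constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ in these three sections are absolute.

### A.1 Proof of Theorem 1(a)

The function $G_t$ is concave, positive on $(0,1)$, and at most $\min(p,1-p)/2$. It is therefore $1/2$-Lipschitz. So $F_t^\mu$ is a bijection of $[0,1]$ with slopes in $[1/2,3/2]$, and it is strictly decreasing in $\mu$ at each interior $p$. Define

$$p_n(\mu)=U,\qquad p_{t-1}(\mu)=(F_t^\mu)^{-1}(p_t(\mu)),\qquad u_t(\mu)=\Phi^{-1}(p_t(\mu)).$$

Each $u_t$ is Lipschitz and nondecreasing on $[0,1]$, and $u_0=-T_n$ is strictly increasing.

Each $G_s$ is $\mathcal F_{s-1}$-measurable. By (1), the iterates $F_s^\theta\circ\dots\circ F_{t+1}^\theta(p)$, $s\ge t$, form a bounded martingale. Hence

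$$\mathbb P(p_t(\theta)\le p\mid\mathcal F_t)=\mathbb E\big[F_n^\theta\circ\dots\circ F_{t+1}^\theta(p)\mid\mathcal F_t\big]=p .$$

That is,

$$u_t(\theta)\mid\mathcal F_t\sim\mathcal N(0,1)\qquad\text{for }0\le t\le n.\tag{4}$$

Taking $t=0$ proves (a). ∎

### A.2 Two deterministic lemmas

Let $c_t=\lambda^2a_t^2(\phi_t-\hat\theta_t)^2\le1/4$, so that $d_t^2=c_t\beta_t^2$.

**Lemma 7.** *For a block $\mathcal T$ of consecutive rounds, put $\ell=\sum_{\mathcal T}a_t$, $k=(\sum_{\mathcal T}c_t/\ell)^{1/2}+2$ and $A=3/(2k)$. Then*

$$\sum_{t\in\mathcal T}a_t\min(\beta_t,A)\ge\frac\ell k-\frac9{8k^2}.$$

*For the block of all rounds, the right side is at least $m_0:=1/(\lambda\,\widehat{\rm se}+5)$, and $A\le4m_0$.*

*Proof.* Let $\Psi(b)=(A-b)_+^2/2$. By convexity, $\Psi(b')-\Psi(b)\le\Psi'(b')(b'-b)$. In round $t$ the balance first rises by $a_t$ to $\beta_t$, which changes $\Psi$ by at most $a_t(\min(\beta_t,A)-A)$.

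It then falls by $c_t\beta_t^2$, which changes $\Psi$ by at most $c_t\beta_t^2(A-\beta_t+c_t\beta_t^2)_+$. This vanishes unless $\beta_t<2A$, in which case $c_t\beta_t\le A$. It is therefore at most

$$c_t\max_{b\ge0}b^2\big(A-(1-A)b\big)=\frac{4A^3c_t}{27(1-A)^2}=\frac{Ac_t}{3(k-3/2)^2}.$$

These bounds sum to at most $A\ell/3$. The total change of $\Psi$ is at least $-A^2/2$, so $\sum_{\mathcal T}a_t\min(\beta_t,A)\ge2A\ell/3-A^2/2$, as claimed.

For the full block, $\ell=1$ and $k=\lambda\,\widehat{\rm se}+2$. When $k\ge2$ we have $1/k-9/(8k^2)\ge1/(k+3)$ and $3/(2k)\le4/(k+3)$. ∎

**Lemma 8.** *If $(1+|u|)|\eta|$ is below a small absolute constant, the solution $u'$ of $\Phi(u')=\Phi(u)+\eta\Phi'(u)$ satisfies $|u'-u|\le2|\eta|$ and*

$$u'=u+\eta+u\eta^2/2+O\big((1+u^2)|\eta|^3\big).$$

*Moreover, $\Lambda:=\Phi'(u')/\{\Phi'(u)(1-u\eta)\}$ lies in $(0,1]$, and $\log\Lambda=-\eta^2/2+O((1+|u|)|\eta|^3)$.*

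*Proof.* The equation reads $\eta=\int_0^{u'-u}e^{-us-s^2/2}ds$. For $|s|\le2|\eta|$, the integrand is at least $1/2$ and equals $1-us+O((1+u^2)s^2)$. This gives the first two claims.

Let $p=\Phi(u)$. Since $g'(p)=-u$ and $g''=-1/g$, Taylor's formula for $g(p+\eta g(p))$ gives

$$\Lambda=1-\frac{\eta^2}2\cdot\frac{\Phi'(u)}{\Phi'(\tilde u)(1-u\eta)}$$

for some $\tilde u$ between $u$ and $u'$. The last fraction is $1+O((1+|u|)|\eta|)$. ∎

### A.3 Proof of Theorem 1(b)

It suffices to show, for all $K$ above a constant depending only on $\alpha$, that

$$\mathbb P\big(|\mathcal C_n|>2z\,\widehat{\rm se}+K^{25}\bar a\big)\lesssim e^{-K}.$$

The expectation bound then follows by integration. Since $|\mathcal C_n|\le1$, we may assume $\bar a<K^{-25}$. We bound the slope of $u_0$ from below. Let $A$ and $m_0$ be as in Lemma 7 for the full block.

**Step 1: a stopping time.** Let $t_*$ be the largest $t$ with $K^3\max_{s\le t}\beta_s\le r_{t-1}$. The condition is predictable and holds on an initial segment of rounds, so $t_*$ is a stopping time. It holds at $t=1$ and fails at $t=n$, where $\beta_n=r_{n-1}$. Put

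$$\beta_*=\max_{t\le t_*}\beta_t\le K^{-3},\qquad r_*=r_{t_*},\qquad m_*=\sum_{t\le t_*}a_t\beta_t\le\beta_*,\qquad \delta=\frac{5K}{\lambda m_*}.$$

Because $d_t^2\le\beta_t^2/4$ and $\beta_{t+1}\le\beta_t+\bar a$, we have $K^3\beta_*/2\le r_*\le K^3(\beta_*+\bar a)$.

If $\beta_s=\beta_*$ with $s\le t_*$, then $\beta_t\ge\beta_*-(\nu_s-\nu_t)$ for $t\le s$, and $\nu_s\ge\beta_*$. Comparison with an integral gives

$$m_*\ge\beta_*^2/2,\qquad \sum_{t\le t_*}a_t(\beta_t-A)_+\ge(\beta_*-A)_+^2/2.\tag{5}$$

Lemma 7 and $1-\nu_{t_*}\le r_*$ give

$$\sum_{t\le t_*}a_t\min(\beta_t,A)\ge m_0-Ar_*.\tag{6}$$

If $r_*\le1/8$, then $m_*\ge m_0/2$, and $m_0\gtrsim\sqrt{\bar a}$ because $\widehat{\rm se}\le\sqrt{\bar a}$. If $r_*>1/8$, then $\beta_*\gtrsim K^{-3}$ and $m_*\gtrsim K^{-6}$. In both cases $\beta_*\ge m_*\gtrsim\sqrt{\bar a}$, so

$$r_*\asymp K^3\beta_*,\qquad \delta\lesssim K\sqrt{\bar a}.\tag{7}$$

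**Step 2: a good event.** Let $\omega_t=(a_t+d_t^2)/(4\sqrt{r_{t-1}})$. By (2) and comparison with $\int_0^1v^{-1/2}dv$, we have $\sum_t\omega_t\le1$. We claim that, except with probability $O(e^{-K})$:

1. $|u_0(\theta)|\le K$ and $\sum_t\omega_t|u_t(\theta)|\le K$.
2. $|\hat\theta_t-\theta|\le K\sqrt{\bar a}\,\nu_t^{-3/4}$ for all $t$.
3. $|\sum_{s\le t}w_s\Delta_s|\le K+\sum_{s\le t}w_s^2\Delta_s^2$ for all $t$.
4. $|u_{t_*}(\mu)|\le v_*:=K+\delta\lambda r_*^{3/2}$ for all $\mu\in[0,1]$ with $|\mu-\theta|\le\delta$.

For item 1, $\omega_t$ is $\mathcal F_t$-measurable. Convexity and (4) give $\mathbb E\exp(\sum_t\omega_t|u_t(\theta)|)\le1+\mathbb E\sum_t\omega_te^{|u_t(\theta)|}\lesssim1$. Apply Markov's inequality, and use (4) directly for $u_0(\theta)$.

For item 2, consider the rounds with $2^{-j-1}<\nu_t\le2^{-j}$. There $\sum_{s\le t}a_s^2\le\bar a2^{-j}$. The maximal Azuma–Hoeffding inequality for $\sum_{s\le t}a_s\Delta_s$ bounds the failure probability by $2\exp(-K^22^{j/2})$. Sum over $j\ge0$.

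For item 3, use $e^{v-v^2}\le1+v$ for $|v|\le1/2$, and apply Ville's inequality to $\prod_s(1\pm w_s\Delta_s)$.

For item 4, condition on $\mathcal F_{t_*}$ and let $\mu=\min(\theta+\delta,1)$. Run $P_t=F_t^\mu(P_{t-1})$ forward from $P_{t_*}=\Phi(v_*)$, and put $Q_t=\mathbb E[1-P_t\mid\mathcal F_{t_*}]$. The conditional probability that $u_{t_*}(\mu)>v_*$ is $Q_n$. For $t>t_*$, (2) gives $\gamma_t\le\lambda a_t\sqrt{r_*}$. Since $g$ is symmetric and concave,

$$Q_t\le Q_{t-1}+\delta\lambda a_t\sqrt{r_*}\,g(Q_{t-1}).$$

The coefficients $\delta\lambda a_t\sqrt{r_*}$ sum to at most $v_*-K$. As $\Phi$ is convex on the negative axis, induction shows that $\Phi^{-1}(Q_t)$ rises by at most this coefficient in round $t$. Hence $Q_n\le\Phi(-K)$. Symmetry and monotonicity in $\mu$ complete the claim.

From now on we work on this event, and all round indices are at most $t_*$. Fix $\mu$ in the interval

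$$\mathcal D=\{\mu\in[0,1]:|\mu-\theta|\le\delta,\ |u_0(\mu)|\le K\},$$

which contains $\theta$. Write $u_t=u_t(\mu)$ and

$$D_t=w_t(\phi_t-\mu),\qquad \eta_t=\frac{D_t}{\sqrt{r_{t-1}}},\qquad \zeta_t=\frac{d_t}{\sqrt{r_{t-1}}},\qquad \psi_t=1+|u_{t-1}|.$$

Both $|\eta_t|$ and $|\zeta_t|$ are at most $\gamma_t\le\beta_*/\sqrt{r_{t-1}}$.

**Step 3: the caps in $G_t$ are inactive.** By item 2 and (7),

$$|D_t-d_t|=w_t|\hat\theta_t-\mu|\lesssim K\sqrt{a_t}\,\beta_t\nu_t^{-3/4}.$$

Use $2|d_t|\sqrt{a_t}\le d_t^2+a_t$ and $\beta_t\le\nu_t$, and compare the sums with integrals through (2). This yields

$$\sum_t|D_t^2-d_t^2|\lesssim K\beta_*\sum_t(d_t^2+a_t)\nu_t^{-3/4}+K^2\beta_*\sum_ta_t\nu_t^{-1/2}\lesssim K^2\beta_*.\tag{8}$$

We show by induction that $X_t:=\sqrt{r_t}\,u_t$ satisfies $|X_t|\le8K$. Suppose this holds before round $t$. For $s\le t$ we then have

$$\psi_s\lesssim K/\sqrt{r_{s-1}},\qquad \psi_s\gamma_s\lesssim K\beta_*/r_*\lesssim K^{-2}.\tag{9}$$

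The Mills-ratio bound $\Phi'(u)\le(1+|u|)\Phi(-|u|)$ shows that the minimum defining $G_s(p_{s-1})$ is attained by its first term. Thus

$$\Phi(u_s)=\Phi(u_{s-1})+\eta_s\Phi'(u_{s-1}).\tag{10}$$

Lemma 8 and $r_s=r_{s-1}(1-\zeta_s^2)$ now give

$$|X_s-X_{s-1}-D_s|\lesssim\sqrt{r_{s-1}}\Big(\psi_s|\eta_s^2-\zeta_s^2|+\psi_s^2(|\eta_s|^3+|\zeta_s|^3)\Big)\lesssim\frac{K|D_s^2-d_s^2|}{r_{s-1}}+\frac{K^2\beta_*(D_s^2+d_s^2)}{r_{s-1}^2}.$$

By (7), (8) and $\sum_sd_s^2/r_{s-1}^2\le1/r_*$, these errors sum to $O(1)$. Item 3, together with (8) at $\mu=\theta$, gives $|\sum_{s\le t}D_s|\le K+O(1)+\delta\lambda m_*=6K+O(1)$. Hence $|X_t|\le7K+O(1)\le8K$. So (9) and (10) hold up to $t_*$, throughout $\mathcal D$.

**Step 4: a first bound on the slope.** Let a dot denote differentiation in $\mu$. Differentiating (10) gives, almost everywhere on $\mathcal D$,

$$\dot u_{t-1}=\Lambda_t\dot u_t+\frac{\gamma_t}{1-u_{t-1}\eta_t},\tag{11}$$

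where $\Lambda_t$ is the factor in Lemma 8. Iterate (11), using $\dot u_{t_*}\ge0$ and $r_{t-1}=\prod_{s<t}(1-\zeta_s^2)$:

$$\dot u_0\ge\sum_tw_te^{\varepsilon_t},\qquad e^{\varepsilon_t}:=\frac1{1-u_{t-1}\eta_t}\prod_{s<t}\frac{\Lambda_s}{\sqrt{1-\zeta_s^2}}.\tag{12}$$

By Lemma 8, (9) and $|\eta_s|^3\le\gamma_s(\zeta_s^2+|\eta_s^2-\zeta_s^2|)$,

$$|\varepsilon_t|\lesssim\frac{\beta_*\psi_t}{\sqrt{r_{t-1}}}+\sum_{s<t}\Big(\frac{|D_s^2-d_s^2|}{r_{s-1}}+\frac{\beta_*\psi_sd_s^2}{r_{s-1}^{3/2}}\Big).\tag{13}$$

By (7)–(9), the right side is $O(1/K)$. Hence $\dot u_0\ge(1-O(1/K))\lambda m_*\ge\lambda m_*/2$ on $\mathcal D$.

If $\mathcal D$ contained a point at distance $\delta$ from $\theta$, then $u_0$ would vary by at least $5K/2$ on $\mathcal D$, which is impossible. So $\mathcal D$ is the whole interval $\{|u_0|\le K\}$, and it contains $\mathcal C_n$ once $K\ge z$. Consequently

$$|\mathcal C_n|\le(1+O(1/K))\frac{2z}{\lambda m_*}.\tag{14}$$

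If $r_*>1/8$, this is $O(zK^6\bar a)$ and we are done. Assume now that $r_*\le1/8$, so that $m_*\ge m_0/2\ge A/8$.

**Step 5: the sharp bound.** Since $\Lambda_t\le1$, equation (11) also gives $0\le\dot u_t\le\dot u_{t_*}+2\sum_s\gamma_s$. Integrating from $\theta$ to $\mu$ and using item 4,

$$|u_t(\mu)|\le|u_t(\theta)|+2v_*+2\delta\sum_s\gamma_s.$$

We have $\sum_s\gamma_s\le\lambda\sum_sa_s\beta_s(1-\nu_{s-1})^{-1/2}$. Splitting this sum according to whether $1-\nu_{s-1}\ge m_*/\beta_*$ bounds it by $3\lambda\sqrt{\beta_*m_*}$. By (7) and $\beta_*^2/2\le m_*\le\beta_*$, both $v_*$ and $\delta\sum_s\gamma_s$ are $O(K^6\sqrt{\beta_*/m_*})$. Since $\psi_t\le2+|u_t|$, item 1 yields

$$\sum_t\omega_t\psi_t\lesssim K^6\sqrt{\beta_*/m_*}.$$

Multiply (13) by $a_t$ and sum over $t$. Using $\sum_{t>s}a_t\le r_{s-1}$, (7) and (8),

$$r_*+\sum_ta_t|\varepsilon_t|\lesssim K^3\beta_*+\beta_*\sum_t\omega_t\psi_t\lesssim K^6\beta_*^{3/2}A^{-1/2}.$$

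In (12), write $\beta_t=\min(\beta_t,A)+(\beta_t-A)_+$. Use $e^{\varepsilon_t}\ge1-|\varepsilon_t|$ on the first part and $e^{\varepsilon_t}\ge1/2$ on the second. By (5) and (6),

$$\frac{\dot u_0}\lambda\ge m_0-O\big(K^6A^{1/2}\beta_*^{3/2}\big)+\frac{(\beta_*-A)_+^2}4 .$$

Young's inequality bounds the error term by $\beta_*^2/8+O(K^{24}A^2)$, while the last term is at least $\beta_*^2/8-A^2/4$. Thus $\dot u_0/\lambda\ge m_0-O(K^{24}m_0^2)$. Step 4 also gave $\dot u_0/\lambda\ge m_0/4$. Together these imply $\lambda/\dot u_0\le1/m_0+O(K^{24})$, and so

$$|\mathcal C_n|\le\frac{2z}\lambda\big(\lambda\,\widehat{\rm se}+5+O(K^{24})\big)\le2z\,\widehat{\rm se}+K^{25}\bar a.\qquad∎$$

### A.4 Proof of Corollary 2

Let $b=B/4$ and $e_t=\mathbb E[\Delta_t\mathbf 1\{|\Delta_t|\le b\}\mid\mathcal F_{t-1}]$. Using a fresh coin, set $\Delta_t'=-b\,{\rm sign}(e_t)$ with probability $|e_t|/(b+|e_t|)$. Otherwise set $\Delta_t'=\Delta_t\mathbf 1\{|\Delta_t|\le b\}$.

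The scores $\theta+\Delta_t'$ satisfy (1) in the filtration enlarged by the coins. Since $|e_t|\le\mathbb E[|\Delta_t|\mathbf 1\{|\Delta_t|>b\}\mid\mathcal F_{t-1}]$, we have $\sum_t\mathbb P(\Delta_t'\ne\Delta_t)\le\mathcal E$. When the two sequences agree, no clipping occurs. Apply Theorem 1 to the modified scores. ∎

### A.5 Proofs of Propositions 3–5

*Proposition 3.* Choose $\eta\in(0,1)$ with $\alpha+\alpha/(1-\eta)<1$, and suppose $n\le\eta N$. Give $\lfloor\eta N/n\rfloor$ uniformly chosen units the value $B$, and all others zero. The mean is $\theta_1\ge\eta B/(2n)$.

All sampled labels are zero with probability at least $1-\eta$. Given this event, the log has the same law as under the zero population. Under that population, the rule therefore misses $\theta_1$ with probability at most $\alpha/(1-\eta)$, and misses $0$ with probability at most $\alpha$. It contains both points with probability bounded away from zero. ∎

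*Proposition 4.* Use a two-stratum population with $\theta=1/4$, $J$ equal blocks and a constant $M>1$. In block $j$ set $\pi_t=1/(16\sigma_j^2)$, and let

$$Z_j=\frac{\sum_{t\in\mathcal T_j}(\phi_t-1/4)}{\sigma_j\sqrt{n/J}}.$$

Take $\sigma_j=M^j$ if $|Z_i|\le z$ for all $i<j$, and $\sigma_j=1$ otherwise. The policy has a fixed positive floor and the scores are bounded, so the hypotheses other than stabilization hold.

By (3) and the martingale central limit theorem, $(Z_1,\dots,Z_J)$ converges to a standard normal vector. With either variance estimator, the studentized statistic converges to $\sum_j\sigma_jZ_j/(\sum_j\sigma_j^2)^{1/2}$. If some $|Z_j|$ exceeds $z$, this ratio tends to the first such $Z_j$ as $M\to\infty$. The limiting coverage is therefore at most $(1-\alpha)^J+o(1)$ as $M\to\infty$. Choose $J$ and then $M$ large. ∎

*Proposition 5.* Take $B=1$, so that $\lambda=n/2$. Boundedness and martingale orthogonality show that the average of $(\phi_t-\hat\theta_t)^2$ over $\mathcal T_j$ is $\sigma_j^2+o_p(1)$. The number $k$ of Lemma 7 for this block is thus $k_j=\sqrt n(\sigma_j+o_p(1))/2$.

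Fix a large $K$ and work on the good event of A.3. If $\beta_*\ge n^{-1/5}$, then (5) and (14) give $|\mathcal C_n|=O(n^{-3/5})$. Otherwise $r_*\lesssim K^3n^{-1/5}$, and Lemma 7 on each block gives

$$\frac{\lambda m_*}{\sqrt n}\ge\frac{\sqrt n}2\Big[\sum_j\Big(\frac{|\mathcal T_j|}{nk_j}-\frac9{8k_j^2}\Big)-r_*\max_j\frac3{2k_j}\Big]=\frac1{H(\sigma)}-o_p(1).$$

Apply (14), and let $n\to\infty$ and then $K\to\infty$. ∎

### A.6 Proof of Theorem 6

**A prior.** Draw $h$ uniformly from $[-\log n,\log n]$. Given $h$, draw the informative outcomes independently with success probability $1/2+2h/\sqrt n$. Then $\sqrt n(\theta-1/4)=h+o_p(1)$. Honesty and the radius conditions hold along all sequences, hence uniformly, so they persist under this prior.

Under a profile $\sigma$, define

$$\xi_j=\frac{4\sigma_j^2}{\ell_j\sqrt n}\sum_{t\in\mathcal T_j}\chi_t,\qquad Z_j=\frac{\sqrt{\ell_j}\,(\xi_j-h)}{\sigma_j}.$$

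The vector $Z$ is asymptotically standard normal. The likelihood is proportional to $\prod_t(1+4h\chi_t/\sqrt n)$. Uniformly on the prior's support, the logarithm of this product is

$$\sum_j\frac{\ell_j}{\sigma_j^2}\Big(h\xi_j-\frac{h^2}2\Big)+o_p(1).$$

Let $\bar\xi$ be the average of the $\xi_j$ with weights proportional to $\ell_j/\sigma_j^2$. Its distance from the ends of the support tends to infinity in probability. The posterior law of $h-\bar\xi$ therefore converges in total variation, in probability, to a fixed nondegenerate normal law.

**Passing to the limit.** Write $H=H(\sigma)$ and

$$\xi^*=H\sum_j\frac{\ell_j\xi_j}{\sigma_j},\qquad e=h-\xi^*=-H\sum_j\sqrt{\ell_j}\,Z_j,\qquad V=(\xi_j-\xi_1)_j.$$

Write the midpoint of the rule's interval as $1/4+(\xi^*+\kappa)/\sqrt n$, with $\kappa=0$ if it is empty. Suppose the rule has radius $R$. For some $\epsilon_n\to0$, its coverage event is contained, up to probability $o(1)$, in

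$$\mathcal A=\{|e-\kappa|\le R+\epsilon_n\}.$$

Take any subsequential weak limit of $(Z,\kappa)$, allowing $\kappa=\pm\infty$. In this limit $h-\bar\xi$, which is a linear function of $Z$, is independent of $(V,\kappa)$. Conversely, $Z$ is a linear function of $(V,h-\bar\xi)$. Hence $\kappa$ and $Z$ are conditionally independent given $V$, and $|e-\kappa|=R$ has probability zero.

We prove the following by induction on $j$. At $\sigma^{(j)}$, any radius satisfies $R\ge zH(\sigma^{(j)})$, and equality forces $\kappa\to0$ in probability. The case $j=J$ gives the theorem. Below, $H$ and $e$ refer to $\sigma^{(j)}$.

**Conditional coverage.** We claim that, in the limit under $\sigma^{(j)}$,

$$\mathbb E\big[f\,\mathbf 1\{|e-\kappa|\le R\}\big]\ge\mathbb E\big[f\,\mathbf 1\{|e|\le zH\}\big]\tag{15}$$

for every bounded continuous $f=f(Z_1,\dots,Z_{j-1})\ge0$. For $j=1$ this is honesty.

For $j>1$, the profiles $\sigma^{(j-1)}$ and $\sigma^{(j)}$ agree on the first $j-1$ blocks. Let $P'$ and $P$ be the conditional probabilities of their respective events $\mathcal A$, given $h$ and the log of those blocks. The event $\{|e|\le zH\}$ equals $\{|\sum_i\sqrt{\ell_i}Z_i|\le z\}$ under either profile. By the induction hypothesis, $\mathbb E[fP']$ converges to the right side of (15). In particular, $\mathbb EP'\to1-\alpha$.

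For each fixed $h$, consider the policy that runs the first $j-1$ blocks and then continues with the profile having the smaller conditional probability. This is a valid two-stratum policy. Since the rule sees only the log, its coverage averaged over the prior is at most $\mathbb E\min(P,P')+o(1)$. Honesty forces $\mathbb E(P'-P)_+\to0$, which proves (15).

**A change of measure.** By monotone convergence, we may take $f$ in (15) to be the density that gives $Z_i$ variance $\sigma_j/\sigma_i$ for each $i<j$. Call the resulting law $\tilde{\mathbb P}$. Under it, the variables $\xi_i-h$ are independent centered normals with variances proportional to $\sigma^{(j)}_i/\ell_i$.

The weights in $\xi^*$ are now inverse-variance weights, so $e$ is centered normal and independent of $V$. The change of measure involves only $Z$, so $\kappa$ remains conditionally independent of $Z$ given $V$. Thus $e$ is independent of $\kappa$, and

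$$\tilde{\mathbb P}(|e|\le R)\ge\tilde{\mathbb P}(|e-\kappa|\le R)\ge\tilde{\mathbb P}(|e|\le zH).$$

This gives $R\ge zH$. The first inequality is strict unless $\kappa=0$ almost surely. Since $\tilde{\mathbb P}$ is equivalent to the original limit law, $R=zH$ forces $\kappa=0$ in every subsequential limit. This completes the induction. ∎
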